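# Effects and the Decision Problem for Finite Dependent Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vákár's game semantics interprets a dependent type theory all of whose ground types are finite. Its judgemental equality comes from a simply typed λ-calculus and is kept weak, so that it stays valid for effectful programs. We determine when the logic of such a type theory is decidable, for every consistent choice $E$ of simply typed equations.

For first-order specifications of Boolean programs, we find a dichotomy. If $E$ contains the equation $h\,x=\mathsf{if}(x,h\,\mathsf{tt},h\,\mathsf{ff})$, provability coincides with truth in finite sets. Otherwise, provability is $\Sigma^0_1$-hard.

For arbitrary dependent types, inhabitation is $\Sigma^0_1$-hard for every consistent $E$. In particular, intensional Martin-Löf type theory over the Booleans alone is undecidable. We show that it remains so in the presence of excluded middle.

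## 1 Introduction

> "The question is," said Alice, "whether you can make words mean so many different things."
> — Lewis Carroll

### 1.1 Motivation

Vákár [14] asks how dependent types can be combined with computational effects. His test case for game semantics, developed with Abramsky and Jagadeesan [1], has $\Sigma$-, $\Pi$- and $\mathsf{Id}$-types over finite ground types. It has no natural numbers, universes or type variables. Two of its terms are equal when the underlying simply typed programs are equal in a call-by-name theory that tolerates effects.

One might expect a logic of finite data to reduce to truth tables. However, the identity type on functions remembers how a function uses its argument, because an effectful argument could detect this. The effects themselves never appear in the syntax. They only make certain equations unavailable.

We ask what this costs. Could a mild effect, or a well-chosen set of extra equations, leave us with a decidable logic? For specifications, the answer turns on a single equation, which divergence, errors, printing and choice all break. For the full language, no consistent set of equations is enough.

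### 1.2 Key Contributions

Write $\mathsf{DTT}(E)$ for finite dependent type theory with equality taken from a consistent simply typed theory $E$. We prove the following.

- First-order specifications are decidable in $\mathsf{DTT}(E)$ if and only if $E$ is *pure*, meaning that it contains the equation in the abstract (theorem 5.3).
- Inhabitation of arbitrary types is undecidable for every $E$, pure or not (theorem 4.6).
- For Martin-Löf's equations and for Vákár's, specifications stay undecidable when we add classical logic (theorem 6.1).

These results settle a decision problem. They do not answer the wider question in [14] of how to design a language for both proving and programming. They also concern provability, as opposed to truth in one fixed effectful model, which may be decidable.

**Remark 1.1 (Related Work).** Castellan, Clairambault and Dybjer [3] show that inhabitation is undecidable given $\Pi$-types, identity types and an *uninterpreted* base type. Altenkirch and Uustalu [2] show that the pure equations for Booleans are complete for finite sets. Our decidable case is a routine extension of their result to quantifiers. Loader [9] shows that one particular $E$, the contextual equivalence of finitary PCF, is itself undecidable. Our results apply whether or not $E$ is decidable. Pédrot and Tabareau [11] show that observable effects, substitution and dependent elimination are jointly inconsistent. Our theories contain no effectful terms and are consistent.

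Our semantics combines modified realizability for intensional type theory [12] with Kripke logical relations [10]. The undecidability of intuitionistic monadic logic and of propositional quantification is well known [7, 4, 6], as is that of distributive lattices [5]. The encodings in sections 4.2 and 4.3 belong to that tradition. The new step is lemma 4.2, which turns *any* failure of purity into quantification over all propositions of an arbitrary Kripke frame.

### 1.3 Outline

Section 2 fixes the syntax and section 3 gives its semantics. Section 4 proves undecidability. Section 5 treats pure theories and derives the dichotomy. Section 6 considers classical logic.

## 2 Preliminaries

### 2.1 Simple Types and Their Theories

*Simple types* are built from finite enumerations $\{b_1,\dots,b_n\}$ using $1$, $\times$ and $\to$. Terms are those of the simply typed λ-calculus, with the constructors $b_i$ and an eliminator $\mathsf{case}(s;t_1,\dots,t_n)$ at every result type. We write $2=\{\mathsf{tt},\mathsf{ff}\}$, and $\mathsf{if}$ for its eliminator. A *Boolean type* is a simple type that involves no enumeration other than $2$.

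**Definition 2.1 (Theory).** A *theory* $E$ is a typed congruence on simple terms in context. It must be closed under weakening and substitution, and contain the $\beta$- and $\eta$-laws for $1,\times,\to$ and the $\beta$-law for $\mathsf{case}$. It is *consistent* if $\mathsf{tt}\neq_E\mathsf{ff}$.

We do not assume that $E$ is recursively enumerable. We write $E_\beta$ for the least theory. Vákár's theory $E_{\mathsf{CBN}}$ adds $\mathsf{case}(x;b_1,\dots,b_n)=x$ and the conversions that commute $\mathsf{case}$ with pairing, abstraction and $\mathsf{case}$.

**Definition 2.2 (Purity).** Put $\alpha:=(2\to2)\to2\to2$, and define closed terms of type $\alpha$ by
$$\mathsf{app}:=\lambda h.\lambda x.\,h\,x,\qquad \mathsf{tab}:=\lambda h.\lambda x.\,\mathsf{if}(x,h\,\mathsf{tt},h\,\mathsf{ff}).$$
A theory is *pure* if $\mathsf{app}=_E\mathsf{tab}$.

Contextual equivalence in a call-by-name language with effects gives a theory, which is typically impure. If $x$ diverges, raises an error or prints, then $h=\lambda y.\mathsf{tt}$ separates the two terms. If $x$ makes a nondeterministic or random choice, then $h=\lambda y.\,\mathsf{if}(y,y,\mathsf{if}(y,\mathsf{ff},\mathsf{tt}))$ does.

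### 2.2 Dependent Types over a Theory

The calculus $\mathsf{DTT}(E)$ has $1$-, $\Sigma$-, $\Pi$- and $\mathsf{Id}$-types, enumerations, and finite inductive families. A family $F$ over a closed type is given by closed terms $a_i$ and distinct constructors $b_{ij}:F(a_i)$, finitely many in all.

The formation, introduction and elimination rules are the usual ones. We recall two of the eliminators.

- From $p:\mathsf{Id}_A(a,a')$ and $z:A\vdash d:D[z,z,\mathsf{refl}(z)]$, we form $\mathsf J(p,z.d):D[a,a',p]$.
- From $b:F(a)$ and terms $c_{ij}:C[a_i,b_{ij}]$, we form $\mathsf{case}(b;\vec c\,):C[a,b]$.

Enumerations have the same dependent eliminator as families, without the index.

Every type $A$ has an *erasure* $|A|$, which is a simple type. Erasure fixes $1$ and the enumerations, and
$$|\Sigma_{x:A}B|=|A|\times|B|,\quad |\Pi_{x:A}B|=|A|\to|B|,\quad |\mathsf{Id}_A(s,t)|=\{\mathsf{refl}\},\quad |F(s)|=\{b_{ij}\}_{i,j}.$$
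On terms it acts homomorphically, except that
$$|\mathsf{refl}(a)|=\mathsf{refl},\qquad |\mathsf J(p,z.d)|=\mathsf{case}\big(|p|;\,|d|[\,|a|/z\,]\big).$$
Erasure commutes with substitution.

Two terms of the same type are judgementally equal when their erasures are equal in $E$. Equality of types is the congruence that this generates.

Thus $\mathsf{DTT}(E_{\mathsf{CBN}})$ is the calculus of [14], without the optional rule of type extensionality. Every $\mathsf{DTT}(E)$ contains intensional Martin-Löf type theory with these type formers. We identify Boolean types, and the simple terms over them, with their evident copies in $\mathsf{DTT}(E)$.

### 2.3 Specifications

*Specifications* are the types generated by
$$\varphi::=\mathsf{Id}_\sigma(s,t)\mid\varphi\times\varphi\mid\varphi\to\varphi\mid\Pi_{x:\sigma}\varphi\mid\Sigma_{x:\sigma}\varphi,$$
where $\sigma$ is a Boolean type and $s,t$ are simple terms over Boolean types. We put $\bot:=\mathsf{Id}_2(\mathsf{tt},\mathsf{ff})$ and $\neg A:=A\to\bot$.

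For every specification $\varphi$, the type $\bot\to\varphi$ is inhabited. For $\mathsf{Id}_\sigma(s,t)$, we apply $\lambda b.\,\mathsf{if}(b,s,t)$ to both sides of $\bot$. The other cases follow by induction, since every Boolean type has a closed term.

## 3 A Kripke Realizability Semantics

We shall run many copies of a program side by side, one for each world of a Kripke frame. The copies must agree on ground data, but they may differ at higher types.

### 3.1 Realizers

A *model* of $E$ is a cartesian closed category with an interpretation of the enumerations, their constructors and $\mathsf{case}$, in which $E$ holds and $\mathsf{tt}\neq\mathsf{ff}$. We write $\mathcal A_\sigma$ for its set of global elements of type $\sigma$. A consistent theory has a *term model*, in which $\mathcal A_\sigma$ consists of the closed terms modulo $E$.

Fix a model and a poset $W$ of *worlds*. A *$W$-element* of type $\sigma$ is a function $a:W\to\mathcal A_\sigma$. Operations act pointwise, and we regard elements of $\mathcal A_\sigma$ as constant functions. We write
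$$a\approx_w a'\quad\text{if}\quad a(v)=a'(v)\text{ for all }v\geq w.$$

An *environment* $\rho$ assigns to each variable $x:A$ a $W$-element of type $|A|$. We write $[\![t]\!]\rho$ for the pointwise value of the erasure $|t|$.

**Definition 3.1 (Realizers).** By induction on $A$, we define a set $[A]^w_\rho$ of $W$-elements of type $|A|$. The set $[1]^w_\rho$ contains everything. Further,

- $b\in[\{b_1,\dots,b_n\}]^w_\rho$ if $b\approx_w b_i$ for some $i$;
- $b\in[F(s)]^w_\rho$ if $b\approx_w b_{ij}$ and $[\![s]\!]\rho\approx_w[\![a_i]\!]$ for some $i,j$;
- $p\in[\mathsf{Id}_A(s,t)]^w_\rho$ if $p\approx_w\mathsf{refl}$ and $[\![s]\!]\rho\approx_w[\![t]\!]\rho$;
- $p\in[\Sigma_{x:A}B]^w_\rho$ if $\mathsf{fst}\,p\in[A]^w_\rho$ and $\mathsf{snd}\,p\in[B]^w_{\rho[\mathsf{fst}\,p/x]}$;
- $f\in[\Pi_{x:A}B]^w_\rho$ if $f\,a\in[B]^v_{\rho[a/x]}$ for all $v\geq w$ and all $a\in[A]^v_\rho$.

We omit $\rho$ for closed types. We say that $\rho$ *realizes* a context at $w$ if $\rho(x)\in[A]^w_\rho$ for each of its declarations $x:A$.

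**Lemma 3.2.** Realizers have the following properties.

1. (Monotonicity) If $w\leq v$, then $[A]^w_\rho\subseteq[A]^v_\rho$.
2. (Locality) Membership of $a$ in $[A]^w_\rho$ depends only on the $\approx_w$-classes of $a$ and of the values of $\rho$ at the free variables of $A$.
3. (Substitution) $[A[s/x]]^w_\rho=[A]^w_{\rho[[\![s]\!]\rho/x]}$.

*Proof.* Each is an induction on $A$. For the first two, we use that $\approx_w$ is respected by pointwise operations and implies $\approx_v$ for $v\geq w$. For the third, we use that erasure and evaluation commute with substitution. ∎

### 3.2 Soundness

**Theorem 3.3 (Soundness).** If $\Gamma\vdash t:A$ in $\mathsf{DTT}(E)$ and $\rho$ realizes $\Gamma$ at $w$, then $[\![t]\!]\rho\in[A]^w_\rho$.

*Proof.* Judgementally equal terms have $E$-equal erasures, so they have the same value in every environment. A type depends on its terms only through these values. Hence equal types have the same realizers, and the conversion rule is sound.

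We now proceed by induction on the typing derivation. The structural rules, and the rules for variables, constructors, pairs, projections and application, follow directly from definition 3.1 and lemma 3.2. Three cases remain.

*Abstraction.* Let $v\geq w$ and $a\in[A]^v_\rho$. By monotonicity, $\rho[a/x]$ realizes $\Gamma,x:A$ at $v$. So $([\![\lambda x.t]\!]\rho)\,a=[\![t]\!]\rho[a/x]$ lies in $[B]^v_{\rho[a/x]}$.

*Identity elimination.* By induction, $[\![p]\!]\rho\approx_w\mathsf{refl}$ and $[\![a]\!]\rho\approx_w[\![a']\!]\rho$. The $\beta$-law for $\mathsf{case}$ gives
$$[\![\mathsf J(p,z.d)]\!]\rho\approx_w[\![d]\!]\rho[[\![a]\!]\rho/z].$$
By induction and substitution, the right-hand side realizes $D[a,a,\mathsf{refl}(a)]$ at $w$. By substitution and locality, this type has the same realizers at $w$ as $D[a,a',p]$.

*Case analysis.* By induction, $[\![b]\!]\rho\approx_w b_{ij}$ and $[\![a]\!]\rho\approx_w[\![a_i]\!]$ for some $i,j$. So $[\![\mathsf{case}(b;\vec c\,)]\!]\rho\approx_w[\![c_{ij}]\!]\rho$, which realizes $C[a_i,b_{ij}]$ at $w$. As before, this type has the same realizers at $w$ as $C[a,b]$. Enumerations are treated in the same way. ∎

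Taking the term model and a single world, we obtain the following.

**Corollary 3.4 (Consistency).** Let $E$ be consistent. If a closed type $\mathsf{Id}_A(s,t)$ is inhabited in $\mathsf{DTT}(E)$, then $|s|=_E|t|$. In particular, $\bot$ is not inhabited.

### 3.3 Negative Types

Call a type *negative* if it is an identity type, or is $\Pi_{x:A}\varphi$ with $\varphi$ negative and $A$ arbitrary. For negative $\varphi$, we write $w\Vdash_\rho\varphi$ if $[\varphi]^w_\rho$ is non-empty.

**Lemma 3.5 (Forcing).** The relation $\Vdash$ obeys Kripke's clauses:

- $w\Vdash_\rho\mathsf{Id}_A(s,t)$ if and only if $[\![s]\!]\rho\approx_w[\![t]\!]\rho$;
- $w\Vdash_\rho\Pi_{x:A}\varphi$ if and only if $v\Vdash_{\rho[a/x]}\varphi$ for all $v\geq w$ and $a\in[A]^v_\rho$.

In particular, for negative $\varphi$ and $\psi$, a world $w$ forces $\varphi\to\psi$ exactly when every $v\geq w$ that forces $\varphi$ also forces $\psi$.

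*Proof.* Let $k_\varphi$ be the constant $W$-element $\lambda\vec x.\,\mathsf{refl}$ of type $|\varphi|$. We prove the clauses by induction on $\varphi$, together with the claim that $k_\varphi$ is a realizer whenever there is one.

The case of identity types is immediate. If $\Pi_{x:A}\varphi$ has a realizer, applying it to each $a$ shows that the right-hand side holds. If the right-hand side holds, then by induction $k_\varphi$ realizes every instance of $\varphi$. So $\lambda x.\,k_\varphi$ realizes $\Pi_{x:A}\varphi$. ∎

## 4 Undecidability

### 4.1 Switches

Suppose two programs are different, but no realizer of their argument types can expose the difference. Then we may run one of them at some worlds and the other elsewhere.

**Definition 4.1 (Switch).** A *switch* in a model consists of a closed type $A$, a closed term $c:A$ and an element $c'\neq[\![c]\!]$ of $\mathcal A_{|A|}$. We require that, for every poset $W$, each $W$-element with values in $\{[\![c]\!],c'\}$ realizes $A$ at every world.

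**Lemma 4.2 (Mixing).** Let $E$ be consistent. In its term model:

1. if $E$ is impure, then $(\alpha,\mathsf{app},\mathsf{tab})$ is a switch;
2. in any case, $(\bot\to2,\ \lambda p.\mathsf{tt},\ \lambda p.\mathsf{ff})$ is a switch.

*Proof.* (1) Impurity says that $\mathsf{app}$ and $\mathsf{tab}$ are distinct. Let $e$ take only these two values, and let $u\geq v$, $h\in[2\to2]^v$ and $x\in[2]^u$. Then $x\approx_u b$ for a single $b\in\{\mathsf{tt},\mathsf{ff}\}$.

For every $g\in\mathcal A_{2\to2}$, the $\beta$-laws give $\mathsf{app}\,g\,b=g\,b=\mathsf{tab}\,g\,b$. Hence $e\,h\,x\approx_u h\,x$. Since $h\,x\in[2]^u$, also $e\,h\,x\in[2]^u$. So $e$ realizes $\alpha$ at every world.

(2) The two elements are distinct, as we see by applying them to $\mathsf{refl}$. Since $\mathsf{tt}\neq\mathsf{ff}$, the type $\bot$ has no realizers at any world. So every $W$-element of the right type realizes $\bot\to2$. ∎

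Fix a switch $(A,c,c')$, and put
$$P(x):=\mathsf{Id}_A(x,c).$$
For a $W$-element $a$, let $\|a\|:=\{w\mid a\approx_w[\![c]\!]\}$ be the set of worlds that force $P(a)$. It belongs to the set $\mathsf{Up}(W)$ of upward closed subsets of $W$.

Conversely, given $U\in\mathsf{Up}(W)$, let $e_U$ take the value $[\![c]\!]$ on $U$ and $c'$ elsewhere. Then $e_U$ realizes $A$ at every world, and $\|e_U\|=U$. Quantifying over $A$ therefore amounts to quantifying over all of $\mathsf{Up}(W)$.

### 4.2 Lattices of Upward Closed Sets

Consider first-order formulas in one binary symbol $\leq$, without equality. We take $\to$, $\forall$ and falsum $\mathsf f$ as primitive and define the other connectives classically. Using a fresh variable $z:A$, we translate formulas into negative types:
$$\mathsf f^\circ:=P(z),\qquad (x\leq y)^\circ:=\big((P(x)\to P(y))\to P(z)\big)\to P(z),$$
$$(\theta\to\theta')^\circ:=\theta^\circ\to\theta'^\circ,\qquad(\forall x.\,\theta)^\circ:=\Pi_{x:A}\theta^\circ.$$
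For a sentence $\theta$, we put $\theta^*:=\Pi_{z:A}\theta^\circ$.

**Lemma 4.3.** Let $\theta$ be a sentence.

1. If $\theta$ is classically valid, then $\theta^*$ is inhabited.
2. If $\theta^*$ is inhabited in $\mathsf{DTT}(E)$, then $\theta$ holds in $(\mathsf{Up}(W),\subseteq)$ for every poset $W$ with a least element.

*Proof.* (1) The Gödel–Gentzen translation of a classically valid sentence is derivable in minimal logic [13, §2.3]. In our fragment, this translation doubly negates the atoms, and the derivation needs only the rules for $\to$ and $\forall$.

Minimal logic has no rule for falsum. We may therefore replace $\mathsf f$ by $P(z)$ and $x\leq y$ by $P(x)\to P(y)$ throughout the derivation. We instantiate any remaining free individual variables by $c$. The result is a term of type $\theta^\circ$ in context $z:A$. It uses only variables, $c$, abstraction and application.

(2) Let $r$ be the least world. Consider environments with $\rho(z)=e_{W\setminus\{r\}}$, so that $P(z)$ is forced exactly at the worlds other than $r$.

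Every translation $\theta^\circ$ has the form $\Pi\cdots\Pi\,P(z)$. By lemma 3.5, it is forced at every world other than $r$. We claim that, if the other values of $\rho$ lie in $[A]^r$, then
$$r\Vdash_\rho\theta^\circ\quad\text{if and only if}\quad\mathsf{Up}(W)\models\theta\ \text{ under }\ x\mapsto\|\rho(x)\|.$$
We argue by induction on $\theta$.

- For $\mathsf f$, both sides are false.
- For any negative $\varphi$, the world $r$ forces $\varphi\to P(z)$ exactly when it does not force $\varphi$. So $r$ forces $(x\leq y)^\circ$ exactly when it forces $P(x)\to P(y)$. This says that $\|\rho(x)\|\subseteq\|\rho(y)\|$.
- For $\to$ and $\forall$, the worlds other than $r$ impose no condition, so Kripke's clauses reduce to the classical ones at $r$. For $\forall$, we also use that $\|-\|$ maps $[A]^r$ onto $\mathsf{Up}(W)$.

If $\theta^*$ is inhabited, then $r\Vdash\theta^*$ by soundness. We instantiate $z$ by $e_{W\setminus\{r\}}$ and apply the claim. ∎

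### 4.3 Graphs

By a *graph* we mean a non-empty set with a symmetric irreflexive relation $\sim$. We use the standard fact that the first-order sentences true in all graphs form a $\Sigma^0_1$-complete set [8].

Given a sentence $\chi$ about graphs, let $\chi'$ be $\gamma\to\chi$. Here $\gamma$ states that $\sim$ is symmetric and irreflexive and that $=$ is a congruence. We read $=$ in $\chi'$ as an ordinary binary symbol. Then $\chi$ holds in all graphs exactly when $\chi'$ is valid in logic without equality.

**Lemma 4.4.** From $\chi$ we can compute a sentence $\theta_\chi$ in the symbol $\leq$ with the following properties. If $\chi$ holds in all graphs, then $\theta_\chi$ is valid. Otherwise, $\theta_\chi$ fails in $\mathsf{Up}(W)$ for some poset $W$ with a least element.

*Proof.* Define
$$\begin{aligned}
O(x)&:=\forall y.\ x\leq y,\\
\mathit{At}(x)&:=\neg O(x)\wedge\forall y.\,\big(y\leq x\to O(y)\vee x\leq y\big),\\
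\mathit{Adj}(x,y)&:=\exists u,t,t'.\ t'\not\leq u\ \wedge\ x\leq t\ \wedge\ y\leq t\ \wedge\ u\not\leq t\\
&\qquad\qquad\wedge\ \forall s.\,\big(\mathit{At}(s)\wedge s\leq u\to s\leq x\vee s\leq y\big).
\end{aligned}$$
Obtain $\chi''$ from $\chi'$ by restricting quantifiers to $\mathit{At}$, replacing $\sim$ by $\mathit{Adj}$, and replacing $=$ by $\leq$. Let $\theta_\chi$ be $(\exists x.\,\mathit{At}(x))\to\chi''$. If $\chi'$ is valid, then so is $\theta_\chi$.

Suppose instead that $\chi$ fails in a graph $G$. Let $W$ consist of the vertices of $G$, its edges and a new least element $r$, with each edge placed below its two endpoints.

Every non-empty upward closed set contains a vertex. So $\mathit{At}$ defines the singletons of vertices, and on these $\leq$ is equality. We check that $\mathit{Adj}(\{a\},\{b\})$ holds exactly when $a\sim b$.

If $e$ is an edge between $a$ and $b$, we take $u=\{a,b,e\}$, $t=\{a,b\}$ and $t'=W$. Conversely, suppose we are given $u,t,t'$. Then $u\neq W$, so $r\notin u$. The vertices in $u$ are among $a,b$, and both of these lie in $t$. Since $u\not\subseteq t$, the set $u$ contains an edge. Its endpoints lie in $u$, so they are $a$ and $b$.

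The structure we have defined in $\mathsf{Up}(W)$ is thus $G$, and $\theta_\chi$ fails there. ∎

Lemmas 4.3 and 4.4 combine to give the following.

**Theorem 4.5 (Reduction).** Suppose that some model of $E$ has a switch. Then $\theta_\chi^*$ is inhabited in $\mathsf{DTT}(E)$ if and only if $\chi$ holds in all graphs.

We apply this first to the second switch of lemma 4.2.

**Theorem 4.6 (Undecidability of Finite Types).** For every consistent theory $E$, inhabitation of closed types in $\mathsf{DTT}(E)$ is $\Sigma^0_1$-hard. The same holds for intensional Martin-Löf type theory with only $2$, $\Pi$ and $\mathsf{Id}$.

*Proof.* The first claim follows from lemma 4.2(2) and theorem 4.5. For the second, the inhabitants constructed in lemma 4.3(1) are already terms of this smaller calculus, and it is contained in $\mathsf{DTT}(E_\beta)$. ∎

## 5 The Dichotomy

A closed specification has a truth value in finite sets. We read $2$ as a two-element set, $\to$ on Boolean types as the full function space, and the type formers as classical connectives. This truth value is computable.

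**Lemma 5.1 (Tabulation).** Each Boolean type $\sigma$ has a number $n$ and closed terms $\mathsf{enc}:\sigma\to2^n$ and $\mathsf{dec}:2^n\to\sigma$ that are mutually inverse in every pure theory and in finite sets.

*Proof.* The maps $h\mapsto\langle h\,\mathsf{tt},h\,\mathsf{ff}\rangle$ and $\langle a,b\rangle\mapsto\lambda x.\,\mathsf{if}(x,a,b)$ give an isomorphism $(2\to2)\cong2\times2$. One composite is the identity by the $\beta\eta$-laws, and the other by purity.

Currying now gives $(\tau\times2\to2)\cong(\tau\to2)^2$. By induction on $m$, we get $(2^m\to2)\cong2^{2^m}$, and hence $(2^m\to2^k)\cong2^{k2^m}$. The claim follows by induction on $\sigma$. All the equations we used hold in finite sets. ∎

**Lemma 5.2.** Let $E$ be pure and let $\varphi$ be a closed specification. If $\varphi$ is true in finite sets, it is inhabited. If it is false, then $\neg\varphi$ is inhabited.

*Proof.* We begin with two observations, writing $\vec b$ for a tuple of constructors of $2$.

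First, a closed simple term of type $2$ $\beta$-reduces to $\mathsf{tt}$ or $\mathsf{ff}$. So every closed $s:\sigma$ satisfies $\mathsf{enc}\,s=_E\vec b$ and $s=_E\mathsf{dec}\,\vec b$, where $\vec b$ is determined by the denotation of $s$. Moreover, the terms $\mathsf{dec}\,\vec b$ denote all the elements of $\sigma$.

Second, if $\psi[\mathsf{dec}\,\vec b/x]$ is inhabited for every $\vec b$, then so is $\Pi_{x:\sigma}\psi$. Indeed, $n$ dependent eliminations give a term of type $\psi[\mathsf{dec}\langle\vec y\rangle/x]$ in variables $y_1,\dots,y_n:2$. We substitute the components of $\mathsf{enc}\,x$ and convert.

We now use induction on the number of connectives in $\varphi$.

- If $\mathsf{Id}_\sigma(s,t)$ is true, then $s=_Et$, and reflexivity inhabits it. If it is false, then $\mathsf{enc}\,s$ and $\mathsf{enc}\,t$ differ in some component. Applying that component to both sides, and using symmetry if needed, yields $\bot$.
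- If $\Pi_{x:\sigma}\psi$ is true, we apply the second observation. If it is false, we instantiate it at a false instance $\mathsf{dec}\,\vec b$.
- If $\Sigma_{x:\sigma}\psi$ is true, some $\mathsf{dec}\,\vec b$ is a witness. If it is false, we apply the second observation to $\neg\psi$.
- The cases of $\times$ and $\to$ follow their truth tables, using that $\bot$ implies every specification. ∎

**Theorem 5.3 (Dichotomy).** For a consistent theory $E$, the following are equivalent.

1. $E$ is pure.
2. A closed specification is inhabited in $\mathsf{DTT}(E)$ exactly when it is true in finite sets.
3. Inhabitation of closed specifications in $\mathsf{DTT}(E)$ is decidable.
4. $\mathsf{DTT}(E)$ proves function extensionality at all Boolean function types.
5. $\mathsf{DTT}(E)$ proves $\Pi_{x,y:\sigma}\big(\neg\neg\mathsf{Id}_\sigma(x,y)\to\mathsf{Id}_\sigma(x,y)\big)$ for all Boolean types $\sigma$.

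If they fail, inhabitation is $\Sigma^0_1$-hard already for the specifications built from the one predicate $\mathsf{Id}_\alpha(x,\mathsf{app})$ using $\to$ and $\Pi_{x:\alpha}$.

*Proof.* Lemma 5.2 and corollary 3.4 show that (1) implies (2). Condition (2) implies (3). It also implies (4) and (5), whose instances are specifications that are true in finite sets.

Now suppose that $E$ is impure. We show that (3), (4) and (5) all fail.

By lemma 4.2(1), the triple $(\alpha,\mathsf{app},\mathsf{tab})$ is a switch. The types $\theta^*_\chi$ built from it are specifications of the stated form. Theorem 4.5 therefore gives the last claim and refutes (3).

Dependent elimination proves $\Pi_{h}\Pi_{x}\,\mathsf{Id}_2(\mathsf{app}\,h\,x,\mathsf{tab}\,h\,x)$. Two uses of function extensionality would then give $\mathsf{Id}_\alpha(\mathsf{app},\mathsf{tab})$, contradicting corollary 3.4. This refutes (4).

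Finally, take two worlds $r<w$. Then $r$ forces $\neg\neg P(e_{\{w\}})$ but not $P(e_{\{w\}})$. This refutes (5). ∎

When $E$ is recursively enumerable, so is inhabitation. The hardness claims in theorems 4.6 and 5.3 then become $\Sigma^0_1$-completeness.

There is no middle ground at the propositional level either.

**Corollary 5.4 (No Intermediate Logics).** Let $E$ be consistent, and let $\pi(p_1,\dots,p_n)$ be a propositional formula in $\to$ and $\bot$. Put $P(x):=\mathsf{Id}_\alpha(x,\mathsf{app})$. The specification
$$\Pi_{x_1,\dots,x_n:\alpha}\ \pi\big(P(x_1),\dots,P(x_n)\big)$$
is inhabited exactly when $\pi$ is a classical tautology if $E$ is pure, and exactly when $\pi$ is intuitionistically valid otherwise.

*Proof.* In finite sets, $P$ takes both truth values, so the pure case follows from theorem 5.3(2). Suppose $E$ is impure. An intuitionistic proof of $\pi$ gives an inhabitant. A Kripke countermodel with valuation $p_i\mapsto U_i$ refutes the instance $x_i:=e_{U_i}$, by lemma 3.5. ∎

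## 6 Classical Logic

Section 4 relied on the logic being constructive. For sufficiently weak theories, including Vákár's, we can do without this.

Interpret simple types as sets, with full products and function spaces. Interpret an enumeration $G$ as $(\mathbb N\times G)\cup\{\uparrow\}$, where the number records a cost and $\uparrow$ records divergence.

On enumerations, put $m\cdot(n,b)=(m+n,b)$ and $m\cdot{\uparrow}={\uparrow}$. Extend this action, and the element $\uparrow$, pointwise to all simple types. Interpret a constructor $b$ as $(0,b)$, and put
$$\mathsf{case}((n,b_i);\vec t\,)=n\cdot t_i,\qquad\mathsf{case}({\uparrow};\vec t\,)={\uparrow}.$$

Let $E_\infty$ be the theory of this model. It contains $E_{\mathsf{CBN}}$. Indeed, $n\cdot(0,b)=(n,b)$ gives the weak $\eta$-law. The commuting conversions hold because application, projections and $\mathsf{case}(-;\vec t\,)$ all preserve the action and $\uparrow$.

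**Theorem 6.1 (Classical Undecidability).** Let $E\subseteq E_\infty$. Extend $\mathsf{DTT}(E)$ with the axioms $\Pi_\Gamma(\neg\neg B\to B)$ for all types $\Gamma\vdash B$. Then inhabitation of closed specifications is still $\Sigma^0_1$-hard.

*Proof.* We use the model above with a single world.

Each new axiom has a realizer. Given an environment $\rho$ for $\Gamma$ and a further argument, it returns a chosen element of $[B]_\rho$, or $\uparrow$ if there is none. In the latter case $\neg B$ is realized and $\neg\neg B$ is not, so nothing is required of the result. Soundness therefore extends to the new axioms.

Put $D:=2\to2$. The set $[D]$ is infinite, as it contains every function that fixes $(0,\mathsf{tt})$ and $(0,\mathsf{ff})$.

Given $\chi$, take the Gödel–Gentzen translation of the sentence $\chi'$ from section 4.3. Let its quantifiers range over $D$, and read falsum as $\bot$. Read $x\sim y$ as $\mathsf{Id}_2(g\,x\,y,\mathsf{tt})$ and $x=y$ as $\mathsf{Id}_2(q\,x\,y,\mathsf{tt})$. Quantify universally over $g,q:D\to D\to2$ to obtain a negative specification $\psi_\chi$.

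If $\chi$ holds in all graphs, then $\psi_\chi$ is inhabited, as in lemma 4.3(1).

Otherwise, $\chi$ fails in some countable graph $G$. Choose a surjection from $[D]$ onto $G$, and pull adjacency and equality back along it. As the function spaces are full, both relations are represented by realizers $g,q$ of $D\to D\to2$.

With one world, forcing is classical truth. A surjection that preserves and reflects the relations also preserves and reflects formulas without equality. So $\psi_\chi$ is not forced, and hence it is not inhabited. ∎

## 7 Conclusions and Future Work

### 7.1 Conclusions

Finite ground types do not make an intensional dependent type theory finite. For specifications, the equation $\mathsf{app}=\mathsf{tab}$ separates two very different logics. With it, we get the classical theory of finite sets. Without it, we get an undecidable constructive logic, however small the effect that broke the equation.

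Dependent function types bring undecidability back even for pure theories, because a function on an empty proposition can still carry information. It follows that no model of any $\mathsf{DTT}(E)$ with $E$ consistent can both be complete for inhabitation and have a decidable inhabitation problem.

### 7.2 Future Work

We leave two questions open. First, for which impure theories beyond those of theorem 6.1 are specifications undecidable under classical logic? Second, our reduction uses arbitrarily many quantifier alternations. It would be useful to know which quantifier prefixes remain decidable for the effects that occur in practice.
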